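\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\H{{\mathcal H}}
\def\P{{\mathcal P}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\E{{\mathcal E}}
\def\fH{\H^{\operatorname{fin}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\cosoc}{cosoc}

\begin{document}

\title[Uniform bounds for affine Hecke algebras of type $B$]{Uniform bounds for induction and restriction in affine Hecke algebras of type $B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
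Total positivity is used to show that, when an irreducible module for an affine Hecke algebra of type $B$ is induced together with an irreducible module of type $A$ and rank $m$, the socle, the cosocle and the endomorphism algebra have sizes bounded in terms of $m$ alone. This holds in any characteristic and for all eigenvalues if $q^2$ has order greater than $m$, and also for classical $p$-adic groups. For every $q^2\neq1$, highest derivatives give the sharp bound $2^mm!$ for multiplicities in the socle of an $m$-step restriction.
\end{abstract}
\maketitle

\section*{Introduction}

In this paper, the multiplicity-one theorems for affine Hecke algebras are extended to bounds which hold for any number of steps and for arbitrary eigenvalues. Let $N$ be an irreducible module for the affine Hecke algebra $\H_n$ of type $B$, let $M$ be an irreducible module for the algebra $\H_m^A$ of type $A$, and let $N\circ M$ be the induced $\H_{n+m}$-module. Our main result is that
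\[
\sum_{L\text{ irreducible}}\dim\Hom(N\circ M,L)\cdot[N\circ M:L]\ \leq\ \Bigl(\frac{(m+1)^2}{2}\Bigr)^{m}
\]
unless $q^2$ is a root of unity of order at most $m$. The same bound holds for the sum over $N$ with $L$ fixed. It does not depend on $n$, the eigenvalues, the parameters or the field, although the length of $N\circ M$ is unbounded already for $m=1$.

If $M$ has a single eigenvalue $a\neq\pm1$, Miemietz \cite{Mi} proved that $N\circ M$ has an irreducible cosocle, following the type $A$ theory of Grojnowski and Vazirani \cite{G,GV}. She showed that this can fail for $a=1$, and for $m=1$, $a=\pm1$ she bounded the dimension of the endomorphism algebra by two. The precise form of our inequality contains both her positive results. Since then, the irreducibles and their characters have been described for wide ranges of parameters \cite{EK,Ka2,VV}. Submodules of $N\circ M$ have been studied for special families, mostly in the language of $p$-adic groups \cite{AG,At,AM,LT}. For general $M$ we know of no earlier bound that is independent of $n$.

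The first two sections introduce the algebras and their formal characters. In the third section we evaluate formal characters at a totally positive matrix. That characters are functions on a unipotent group goes back to Ariki \cite{A} and Grojnowski \cite{G}, and the factorizations we need are those of \cite{L2,BFZ}. The new point is that one and the same evaluation controls the true eigenspaces of $X_n$ for all relevant eigenvalues. The main result, Theorem \ref{main}, is deduced in the fourth section by an argument in the style of Frobenius--Perron dimensions.

The fifth and sixth sections allow all $q^2\neq1$. We prove a type $B$ version of Zelevinsky's theorem \cite{Z} that highest derivatives are irreducible, and obtain from it the sharp bound $\dim\Hom_{\H_n}(N,L)\leq2^mm!$ (Theorem \ref{mult}). Derivatives for Hecke algebras of type $A$ are treated in \cite{CS}. In characteristic zero, the closest relative of our construction is the highest weight theory of reflection algebras \cite{MR,CGM}. In the seventh section we adapt the argument of Kang, Kashiwara, Kim and Oh \cite{KKKO} to find a large class of $M$ for which the above sum is $1$. The last section carries the main result over to symplectic and odd orthogonal $p$-adic groups.

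\section{The Algebras}

Let $F$ be an algebraically closed field of any characteristic. Fix $p,q\in F^\times$ and $r\in F$, and \emph{assume throughout that $q^2\neq1$}. The algebra $\H_n=\H_n(p,q,r)$ is generated by $T_0,\dots,T_{n-1}$, satisfying the braid relations of type $B_n$, and by commuting invertible elements $X_1,\dots,X_n$, subject to
\begin{gather*}
(T_0-p)(T_0+p^{-1})=0,\qquad (T_i-q)(T_i+q^{-1})=0\quad(i\geq1),\\
X_1T_0^{-1}-T_0X_1^{-1}=r,\qquad T_iX_iT_i=X_{i+1}\quad(i\geq1),\\
T_iX_j=X_jT_i\quad(j\neq i,i+1).
\end{gather*}
We put $\H_0=F$. For $r=p-p^{-1}$ this is the algebra $\H_n^R$ of \cite{Mi}. Let $\fH_n$ and $\P_n$ be the subalgebras generated by the $T_i$ and by the $X_j^{\pm1}$ respectively. Omitting the generator $T_0$ gives the affine Hecke algebra $\H_n^A$ of type $A$.

The group $W_n$ of signed permutations acts on $\P_n$, with $s_0$ inverting $X_1$. The following facts are standard \cite{L1,Ma}, and hold also over $\mathbb Z[p^{\pm1},q^{\pm1},r]$. Multiplication identifies $\H_n$ with $\P_n\otimes\fH_n$ and with $\fH_n\otimes\P_n$. For $f\in\P_n$,
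\begin{equation}\label{bern}
T_if=(s_if)T_i+g_i\cdot(f-s_if),
\end{equation}
where
\[
g_0=\frac{p-p^{-1}+rX_1^{-1}}{1-X_1^{-2}},\qquad g_i=\frac{q-q^{-1}}{1-X_iX_{i+1}^{-1}}\quad(i\geq1).
\]
The ring of invariants $Z_n=\P_n^{W_n}$ is central, and $\P_n$ is free of rank $2^nn!$ over it. Since $Z_n$ is generated by the coefficients of $\prod_{i\leq n}(t-X_i-X_i^{-1})$, we have
\begin{equation}\label{centre}
Z_k[X_{k+1}^{\pm1},\dots,X_n^{\pm1}]=Z_n[X_{k+1}^{\pm1},\dots,X_n^{\pm1}]\qquad(k\leq n).
\end{equation}

Modules are finite-dimensional unless stated otherwise. The generators other than $T_n$ generate a subalgebra $\H_n\otimes\H_m^A$ of $\H_{n+m}$, and we write
\[
N\circ M=\H_{n+m}\otimes_{\H_n\otimes\H_m^A}(N\boxtimes M),\qquad \ind M=\H_m\otimes_{\H_m^A}M .
\]
The symbol $\circ$ is also used for the induction product of two modules of type $A$. Let $\overline M$ be the twist of $M$ by the automorphism $T_i\mapsto T_{m-i}$, $X_i\mapsto X_{m+1-i}^{-1}$. If $\tau$ is the duality given by the antiautomorphism fixing all generators, then, as in \cite[Section 2]{Mi},
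\begin{equation}\label{dual}
(N\circ M)^\tau\cong N^\tau\circ\overline{M^\tau}.
\end{equation}

\section{Formal Characters}

Let $\mathcal S$ be the real vector space whose basis consists of all words in the alphabet $F^\times$. It is a commutative algebra under the shuffle product $*$, and we order it coefficientwise. For a module $V$ over $\H_n$ or $\H_n^A$, let $V[\underline a]$ be the generalized eigenspace of $X_1,\dots,X_n$ for the word $\underline a=(a_1,\dots,a_n)$. We call $\underline a$ a weight of $V$ if $V[\underline a]\neq0$, and put
\[
\ch V=\sum_{\underline a}\dim V[\underline a]\cdot\underline a\in\mathcal S .
\]

\begin{lemma}\label{shuffle}
We have $\ch(N\circ M)=\ch N*\ch(\ind M)$, and
\[
\ch(\ind M)=\sum_{\underline b}\dim M[\underline b]\sum_{s=0}^m(b_s^{-1},\dots,b_1^{-1})*(b_{s+1},\dots,b_m).
\]
\end{lemma}

\begin{proof}
By \eqref{bern}, $N\circ M$ has a filtration over $\P_{n+m}$ whose factors are the twists of $N\boxtimes M$ by the minimal coset representatives of $W_{n+m}/(W_n\times S_m)$. These are the signed permutations which are positive and increasing on $1,\dots,n$ and increasing on $n+1,\dots,n+m$. Sorting them by the number $s$ of negative values gives both formulas.
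\end{proof}

For $a\in F^\times$ let $e_a$ be the operator on $\mathcal S$ which deletes the last letter of a word if that letter is $a$, and kills all other words. It is a derivation of the shuffle product. If $V$ is an $\H_n$-module, $e_a\ch V$ is the character of the generalized $a$-eigenspace of $X_n$, viewed as an $\H_{n-1}$-module. So $e_a$ preserves the span $\mathcal K\subseteq\mathcal S$ of the characters of all modules over all $\H_n$. We also need the true eigenspace
\[
D_aV=\{v\in V\mid X_nv=av\},
\]
which is again an $\H_{n-1}$-module.

We recall Kato's theorem \cite{Ka1}: there is exactly one irreducible $\H_k^A$-module $L(a^k)$ whose only eigenvalue is $a$, and it has dimension $k!$. The proof in \cite[Section 3]{Mi} uses no more than $q^2\neq1$; see also \cite{G}.

\begin{lemma}\label{kernel}
For every $\H_n$-module $V$ and every $k\geq0$,
\[
(k+1)\,e_a^k\ch D_aV\ \leq\ e_a^{k+1}\ch V.
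\]
\end{lemma}

\begin{proof}
Fix a word $\underline c$ of length $n-k-1$ and put $V'=V[\underline c,a,\dots,a]$. The coefficient of $\underline c$ on the right is $\dim V'$. On the left it is $k+1$ times the dimension of the kernel of $X_n-a$ on $V'$. Now $V'$ is an $\H_{k+1}^A$-module whose composition factors are all $L(a^{k+1})$, and the dimension of a kernel is subadditive in short exact sequences. So it suffices to show that $X_{k+1}-a$ has a kernel of dimension $k!$ on $L(a^{k+1})$.

Divide the polynomial representation $\P_{k+1}$ of $\H_{k+1}^A$ by the ideal generated by the symmetric Laurent polynomials vanishing at $(a,\dots,a)$. The quotient has dimension $(k+1)!$, so it is $L(a^{k+1})$. It is free of rank $k!$ over $F[X_{k+1}]/(X_{k+1}-a)^{k+1}$, and the claim follows.
\end{proof}

The next lemma gives the Serre relations of \cite{G}.

\begin{lemma}\label{serre}
Let $a\neq b$. If $b\neq aq^{\pm2}$, then $e_ae_b=e_be_a$ on $\mathcal K$. If $b=aq^{\pm2}$ and $q^4\neq1$, then $e_a^2e_b-2e_ae_be_a+e_be_a^2=0$ on $\mathcal K$.
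\end{lemma}

\begin{proof}
Fixing all but the last two or three letters, it is enough to consider irreducible modules for $\H_2^A$ and $\H_3^A$. If $b\neq aq^{\pm2}$, no one-dimensional module has eigenvalues $a,b$, so an irreducible with these eigenvalues has character $(a,b)+(b,a)$.

In the second case, each principal series with eigenvalues $a,a,b$ is filtered by products of $(a)$ with one-dimensional $\H_2^A$-modules. Their characters are
\[
2(a,a,b)+(a,b,a)\qquad\text{and}\qquad(a,b,a)+2(b,a,a),
\]
and both satisfy the relation. By Kato's theorem, $(a,a,b)$ and $(b,a,a)$ have even multiplicity in every module. So if one of these products were reducible, there would be a one-dimensional module of weight $(a,b,a)$. On it $T_1=T_2$ by the braid relation, whence $b/a=T_1^2=T_2^2=a/b$, contrary to $q^4\neq1$.
\end{proof}

\section{Total Positivity}

Consider real matrices of size $s+1$. Let $\mathsf e_j$ be the matrix unit in position $(j,j+1)$ and put $x_j(t)=\exp(t\mathsf e_j)$. An upper unitriangular matrix is \emph{totally positive} if every minor which does not vanish on the whole unitriangular group is positive on it. We use the following theorem \cite{L2,BFZ}: for every reduced word $(j_1,\dots,j_\nu)$ of the longest element of $S_{s+1}$, a totally positive matrix can be written as $x_{j_1}(t_1)\cdots x_{j_\nu}(t_\nu)$ with all $t_k>0$.

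\begin{lemma}\label{factor}
Let $g=\exp(\mathsf e_1+\dots+\mathsf e_s)$, let $1\leq i\leq s$ and put $h=i(s+1-i)$. Then $g=g'x_i(1/h)$, where $g'$ is a product of matrices $x_j(t)$ with $t>0$.
\end{lemma}

\begin{proof}
The $(j,k)$-entry of $g$ is $1/(k-j)!$. By Aitken's formula \cite[Corollary 7.16.3]{St}, each nontrivial minor of $g$ equals $f^{\lambda/\mu}/|\lambda/\mu|!$, where $f^{\lambda/\mu}$ is the number of standard tableaux of the corresponding skew shape. So $g$ is totally positive.

Factor $g$ along a reduced word which begins with a reduced word for the longest element of $S_{s+1-i}\times S_i$. The remaining $h$ letters form a permutation whose only descent is $i$, so the last letter is $i$. Thus $g=g'x_i(t)$, and it remains to compute $t$.

Let $\Delta$ and $\Delta'$ be the minors in the rows $1,\dots,s+1-i$ and in the columns $\{i+1,\dots,s+1\}$ and $\{i,i+2,\dots,s+1\}$ respectively. The product of all but the last $h$ factors of $g$ is block diagonal, so its only nonzero minor in these rows has the columns $1,\dots,s+1-i$. Each further factor raises the largest sum of column indices of a nonzero minor by at most one. Reaching $\Delta$ requires an increase of $h$, so $\Delta(g')=0$. Hence $\Delta(g)=t\Delta'(g')=t\Delta'(g)$.

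The shapes belonging to $\Delta$ and $\Delta'$ are a rectangle with $h$ nodes and the same rectangle without its corner. They have equally many standard tableaux, so $t=(h-1)!/h!=1/h$.
\end{proof}

Call a finite set $J\subset F^\times$ \emph{acyclic} if it contains no coset $aq^{2\mathbb Z}$. This is automatic if the order of $q^2$ exceeds $|J|$. An acyclic set is a disjoint union of maximal strings $a_1,\dots,a_s$ with $a_{j+1}=a_jq^2$, and for the members of such a string we put
\[
h(a_i)=i(s+1-i).
\]

Fix an acyclic set $J$ and a real number $\varepsilon>0$. Let $e_J=\sum_{a\in J}e_a$, and let $\delta:\mathcal S\to\mathbb R$ send every word of length $n$ to $\varepsilon^n/n!$. For an $\H_n$-module $V$ define
\[
\chi(V)=\delta\bigl(\exp(e_J)\ch V\bigr).
\]
Let $V_J$ be the sum of the $V[\underline a]$ with all letters of $\underline a$ in $J$.

\begin{lemma}\label{chi}
\begin{enumerate}
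\item[(i)] The function $\chi$ is additive in short exact sequences and positive on nonzero modules. As $\varepsilon\to0$, $\chi(V)$ tends to $\dim V_J/n!$.
\item[(ii)] $\chi(N\circ M)=\chi(N)\,\chi(\ind M)$.
\item[(iii)] $\chi(D_aV)\leq h(a)\,\chi(V)$ for every $a\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear from the definition. The map $\delta$ is a homomorphism for the shuffle product, and $\exp(e_J)$ is an automorphism since $e_J$ is a locally nilpotent derivation. So (ii) follows from Lemma \ref{shuffle}.

For (iii), let $a_1,\dots,a_s$ be the string containing $a$. If $s\geq2$, then $q^4\neq1$ because $J$ is acyclic. By Lemma \ref{serre} and Serre's presentation, $\mathsf e_j\mapsto e_{a_j}$ defines an action on $\mathcal K$ of the Lie algebra of strictly upper triangular matrices. The operators shorten words, so this action exponentiates to the unitriangular group. Operators from different strings commute. Hence Lemma \ref{factor} gives, on $\mathcal K$,
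\[
\exp(e_J)=G\exp(te_a),\qquad t=1/h(a),
\]
where $G$ is a product of operators $\exp(t'e_b)$ with $t'>0$ and of the exponentials belonging to the other strings. In particular $G$ preserves the order.

Multiplying the inequality of Lemma \ref{kernel} by $t^{k+1}/(k+1)!$ and summing over $k$, we get
\[
t\exp(te_a)\ch D_aV\leq\exp(te_a)\ch V .
\]
Now apply $G$ and then $\delta$.
\end{proof}

\section{Bounds for Socles and Cosocles}

Let $M$ be an irreducible $\H_m^A$-module, $m\geq1$. All its weights are permutations of one word $(b_1,\dots,b_m)$. Suppose that $J=\{b_1,\dots,b_m\}$ is acyclic, and put
\[
C(M)=\frac{\dim(\ind M)_J}{m!}\prod_{i=1}^mh(b_i),\qquad c_m=\Bigl(\frac{(m+1)^2}{2}\Bigr)^m .
\]
As $M$ is a quotient of a principal series, $\dim\ind M\leq2^mm!$. Also $h(b_i)\leq(m+1)^2/4$. Hence $C(M)\leq c_m$.

\begin{theorem}\label{main}
Let $M$ be an irreducible $\H_m^A$-module with an acyclic set of eigenvalues, and let $n\geq0$. For irreducible modules $N$ of $\H_n$ and $L$ of $\H_{n+m}$ put
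\[
a_M(N,L)=\dim\Hom(N\circ M,L)\cdot[N\circ M:L].
\]
Then $\sum_La_M(N,L)\leq C(M)$ for every $N$, and $\sum_Na_M(N,L)\leq C(M)$ for every $L$.
\end{theorem}

\begin{proof}
Write $\mu(N,L)=\dim\Hom(N\circ M,L)$ and $h=\prod_ih(b_i)$. Let $u\in M$ be a common eigenvector of the $X_i$, say of weight $(b_1,\dots,b_m)$. Since $u$ generates $M$, the map $\varphi\mapsto\varphi(-\otimes u)$ embeds $\Hom(N\circ M,L)$ into $\Hom_{\H_n}(N,L')$, where $L'=D_{b_1}\cdots D_{b_m}L$. So Lemma \ref{chi}(i) and (iii) give
\begin{equation}\label{one}
\sum_N\mu(N,L)\,\chi(N)\leq\chi(\soc L')\leq\chi(L')\leq h\,\chi(L).
\end{equation}
By Lemma \ref{chi}(ii),
\begin{equation}\label{two}
\sum_L[N\circ M:L]\,\chi(L)=\chi(\ind M)\,\chi(N).
\end{equation}
From \eqref{one} we have $\mu(N,L)\leq h\chi(L)/\chi(N)$, and then \eqref{two} yields
\[
\sum_La_M(N,L)\leq\frac{h}{\chi(N)}\sum_L[N\circ M:L]\,\chi(L)=h\,\chi(\ind M).
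\]
From \eqref{two} we have $[N\circ M:L]\leq\chi(\ind M)\chi(N)/\chi(L)$, and then \eqref{one} yields
\[
\sum_Na_M(N,L)\leq\frac{\chi(\ind M)}{\chi(L)}\sum_N\mu(N,L)\,\chi(N)\leq h\,\chi(\ind M).
\]
As $\varepsilon\to0$, the number $h\,\chi(\ind M)$ tends to $C(M)$.
\end{proof}

\begin{corollary}\label{cor}
Suppose that $q^2$ is not a root of unity of order at most $m$. Let $M$, $N$, $L$ be irreducible modules for $\H_m^A$, $\H_n$, $\H_{n+m}$. Then each of the following is at most $c_m$:
\begin{enumerate}
\item[(i)] the lengths of $\cosoc(N\circ M)$ and $\soc(N\circ M)$;
\item[(ii)] the dimension of $\End(N\circ M)$;
\item[(iii)] the number of summands of the form $N'\boxtimes M$, counted with multiplicity, in the socle of the restriction of $L$ to $\H_n\otimes\H_m^A$.
\end{enumerate}
\end{corollary}

\begin{proof}
The bound for the cosocle is immediate, and that for the socle follows by \eqref{dual}. For (ii), apply the left exact functor $\Hom(N\circ M,-)$ to a composition series of $N\circ M$. Part (iii) follows by Frobenius reciprocity.
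\end{proof}

\begin{example}
For $M=L(a^m)$ with $a\neq\pm1$ we have $h(a)=1$ and $\dim(\ind M)_J=m!$, so $C(M)=1$. Thus $N\circ M$ has an irreducible cosocle, which occurs once as a composition factor and determines $N$. This recovers the construction of Kashiwara operators in \cite[Section 4]{Mi}.

For $M=(a)$ with $a=\pm1$ we have $C(M)=2$. So the cosocle of $N\circ(a)$ is either irreducible, occurring at most twice as a composition factor, or the sum of two non-isomorphic irreducibles, each occurring once. The example at the end of \cite[Section 5]{Mi} attains the bound. We do not claim that $C(M)$ is optimal in general.
\end{example}

\begin{example}
There is no such bound for the composition length. Let $q$ not be a root of unity, and take the product in type $A$ of the $k$ one-dimensional modules of weights $(aq^2,aq^4,\dots,aq^{2i})$, $1\leq i\leq k$. It is irreducible, and its product with $(a)$ has $k+1$ distinct composition factors \cite{Z}. For $a$ in general position, $\ind$ takes these irreducibles to irreducibles \cite[Section 7]{Mi}, which gives the same behavior in type $B$.
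\end{example}

\begin{remark}
The proof of Theorem \ref{main} applies unchanged to the extended algebras of \cite{Mi}, if the eigenvalue of $X_0$ is ignored in formal characters. It also applies in type $A$, with $\dim M$ in place of $\dim(\ind M)_J$. There the acyclicity of $J$ cannot be dropped. Indeed, if $F$ has characteristic zero and $q^2$ has order $e$, then by \cite{KM} there are a one-dimensional $\H_e^A$-module $M$ and irreducibles $L_\lambda$, indexed by all partitions, such that $L_\lambda\circ M$ has one direct summand for each addable node of $\lambda$. We shall see that the individual multiplicities remain bounded at all roots of unity.
\end{remark}

\section{Highest Derivatives}

Let $q_w$ be the value of $T_w$ in the representation $T_0\mapsto p$, $T_i\mapsto q$ of $\fH_n$. Put
\[
y_k=\sum_{w\in W_k}q_wT_w,\qquad E_k=\sum_dq_dT_d,\qquad Y_k=T_{k-1}\cdots T_1T_0T_1\cdots T_{k-1},
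\]
where $d$ runs through the minimal representatives of $W_k/W_{k-1}$. Thus $y_0=1$ and $y_k=E_ky_{k-1}\in y_{k-1}\fH_k$. Multiplying $y_k$ on either side by $T_i$, $i<k$, multiplies it by $q_{s_i}$. The $Y_k$ commute with each other, and $Y_k$ commutes with $T_i$ for $i\neq k-1,k$. Listing the coset representatives gives
\begin{equation}\label{rec}
E_{k+1}=qE_kT_k+1+pq^{2k}Y_{k+1}\qquad(k\geq1).
\end{equation}

\begin{lemma}\label{ident}
For $k\geq1$ and $c\in\mathbb Z$ we have
\[
E_kX_k^cy_k\in Z_ky_k,\qquad Y_kX_k^cy_k\in Z_k[X_k^{\pm1}]\,y_k .
\]
For $k\geq0$ we have $(Y_{k+1}-pq^{-2})(Y_{k+1}+p^{-1})\,y_k=(1-q^{-2})\,y_{k+1}$.
\end{lemma}

\begin{proof}
We may work over $\mathbb Z[p^{\pm1},q^{\pm1},r]$. The module $\H_ky_k$ is free of rank one over $\P_k$, and \eqref{bern} gives
\[
(T_i-q_{s_i})fy_k=(g_i-q_{s_i})(f-s_if)\,y_k .
\]
So $T_i$ acts on $fy_k$ by $q_{s_i}$ if and only if $s_if=f$. It acts in this way on $X_k^cy_k$ and on $Y_kX_k^cy_k$ for $i\leq k-2$. Hence $y_kX_k^cy_k$ is a nonzero scalar multiple of $E_kX_k^cy_k$, and $T_i$ acts in this way on the latter for all $i\leq k-1$. With \eqref{centre}, this proves the first two assertions.

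The last identity can be checked in the irreducible representations of $\fH_{k+1}$ over $\mathbb Q(p,q)$. By the seminormal form \cite{AK}, $y_k$ is nonzero only in those labelled by $((k+1),\emptyset)$, $((k,1),\emptyset)$ and $((k),(1))$. On its image $Y_{k+1}$ acts by $pq^{2k}$, $pq^{-2}$ and $-p^{-1}$ respectively. In the last two cases both sides vanish. In the first, $E_{k+1}$ acts by $(1+q^2+\dots+q^{2k})(1+p^2q^{2k})$, and the two sides agree.
\end{proof}

Inside $\H_n$, let $\A_k\cong\H_{n-k}^A$ be generated by the $T_i$ and $X_i^{\pm1}$ with $i>k$. Let $\B_k$ be generated by $\A_k$ and $Y_{k+1}$, with $\B_n=F$. Then $\B_0=\H_n$, and $\B_k$ commutes with $\fH_k$. For an $\H_n$-module $V$ we set $y_{n+1}V=0$.

\begin{lemma}\label{shift}
Let $V$ be an $\H_n$-module with $y_{k+1}V=0$. Then
\[
T_0\mapsto qY_{k+1},\qquad T_i\mapsto T_{k+i}\quad(i\geq1),\qquad X_i\mapsto qX_{k+i}
\]
defines an action of $\H_{n-k}(pq^{-1},q,r)$ on $y_kV$.
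\end{lemma}

\begin{proof}
The quadratic relation for $qY_{k+1}$ is the last part of Lemma \ref{ident}. The braid relation of length four is $Y_{k+1}Y_{k+2}=Y_{k+2}Y_{k+1}$. The element $X_{k+1}Y_{k+1}^{-1}$ is the conjugate of $X_1T_0^{-1}$ by $T_k\cdots T_1$, so it differs from its inverse by $r$. The other relations are clear.
\end{proof}

The \emph{level} of an irreducible $\H_n$-module $L$ is the largest $k$ with $y_kL\neq0$. The \emph{highest derivative} $L^-$ is the $\H_{n-k}(pq^{-1},q,r)$-module $y_kL$ for this $k$.

\begin{lemma}\label{lower}
Let $V$ be an $\H_n$-module on which $Z_n$ acts by scalars, with $y_{k+1}V=0$. Let $U_k\subseteq y_kV$ be stable under $\B_k$, and put $U_{i-1}=\A_{i-1}U_i$ for $1\leq i\leq k$. Then $U_0$ is an $\H_n$-submodule, and $y_iU_0\subseteq U_i\subseteq y_iV$ for $0\leq i\leq k$.
\end{lemma}

\begin{proof}
Clearly $U_i\subseteq y_iV$, and $U_i$ is stable under $Z_i$ by \eqref{centre}. Put $U_{k+1}=0$. We show by descending induction that $U_i$ is stable under $\B_i$ and that $E_{i+1}U_i\subseteq U_{i+1}$, the latter being void if $i=n$. Both statements hold for $i=k$.

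Assume them for some $i\geq1$. The algebra $\A_{i-1}$ is spanned by the sets $T_j\cdots T_iX_i^c\A_i$, where the product of $T$'s may be empty. Moreover $T_iX_i^c-X_{i+1}^cT_i\in F[X_i^{\pm1},X_{i+1}^{\pm1}]$. Hence
\[
U_{i-1}=\sum_{c\in\mathbb Z}X_i^cU_i+\A_iT_iU_i ,
\]
the last term being absent if $i=n$. By Lemma \ref{ident}, $E_i$ maps the first sum into $U_i$, and $Y_i$ maps it into itself. Both $E_i$ and $Y_i$ commute with $\A_i$, and for $u\in U_i$ we have, by \eqref{rec},
\[
qE_iT_iu=E_{i+1}u-u-pq^{2i}Y_{i+1}u\in U_i,\qquad Y_iT_iu=T_i^{-1}Y_{i+1}u\in U_{i-1}.
\]
This completes the induction. So $U_0$ is stable under $\B_0=\H_n$, and $y_iU_0=E_i\cdots E_1U_0\subseteq U_i$.
\end{proof}

\begin{theorem}\label{deriv}
Let $L$ be an irreducible $\H_n$-module of level $k$.
\begin{enumerate}
\item[(i)] The highest derivative $L^-$ is irreducible.
\item[(ii)] $y_iL=\A_iy_{i+1}L$ for $0\leq i<k$.
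\item[(iii)] $L$ is determined up to isomorphism by $L^-$ and the action of $Z_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma \ref{lower} to a nonzero submodule $U_k$ of $L^-$. Then $U_0=L$, so $U_i=y_iL$ for all $i\leq k$. This gives (i) and (ii).

Suppose that $L'$ has the same highest derivative and central character. Apply the lemma to $V=L\oplus L'$ and the graph $U_k$ of an isomorphism of the derivatives. The submodule $U_0$ is nonzero, and it contains neither $L$ nor $L'$ because $y_kU_0\subseteq U_k$. So it is the graph of an isomorphism.
\end{proof}

\section{Multiplicities}

Let $N$ and $L$ be irreducible modules for $\H_n$ and $\H_{n+m}$, of levels $k$ and $l$. The algebras $\A_i$ and $\B_i$ are now taken in $\H_{n+m}$. The space
\[
\E=\Hom_{\H_n}(N,L)
\]
is a module for $\A_n\cong\H_m^A$. We assume that $\E\neq0$, so that $k\leq l$.

For $0\leq i\leq n$ and $0\leq j\leq m$, let $S_{i,j}=T_w$, where the permutation $w$ moves $n+1,\dots,n+j$ to $i+1,\dots,i+j$ and moves $i+1,\dots,n$ up by $j$. It commutes with $y_i$. Comparing reduced expressions gives
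\begin{gather}
S_{i,j}T_{i+t}=T_{i+j+t}S_{i,j}\ \ (0<t<n-i),\qquad S_{i,j}T_{n+t}=T_{i+t}S_{i,j}\ \ (0<t<j),\label{S1}\\
S_{i,j}=T_{i+j}\cdots T_{i+1}\,S_{i+1,j},\qquad S_{i+1,j}=T_{i+j+1}\cdots T_{n+j-1}\,S_{i+1,j-1},\label{S2}
\end{gather}
where $i<n$ and $j\geq1$ in \eqref{S2}.

\begin{lemma}\label{theta}
We have $l-k\leq m$, and the formula
\[
\theta(\varphi)(y_kv)=y_lS_{k,l-k}\,\varphi(v)\qquad(v\in N)
\]
defines a linear map from $\E$ to $\E^-=\Hom_{\H_{n-k}(pq^{-1},q,r)}(N^-,L^-)$. Its kernel contains no nonzero $\A_n$-submodule.
\end{lemma}

\begin{proof}
Let $U\subseteq\E$ be a nonzero $\A_n$-submodule, and let $\tilde U\subseteq L$ be the sum of the images of its elements. Then $\tilde U$ is stable under $\H_n\otimes\A_n$. Call $i$ admissible if $0\leq i\leq n$ and $0\leq l-i\leq m$. For such $i$ and $\varphi\in U$ define
\[
\theta_i(\varphi):y_iN\to y_lL,\qquad v\mapsto E_l\cdots E_{i+1}S_{i,l-i}\,\varphi(v).
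\]
This sends $y_iv$ to $y_lS_{i,l-i}\varphi(v)$, so $\theta_k=\theta$. Let $\Theta_i=y_lS_{i,l-i}\tilde U$ be the sum of the images of these maps, and put $\Theta_i=0$ if $i$ is not admissible. Clearly $\Theta_i=0$ for $i>k$.

\smallskip
\emph{Claim 1:} $y_lL=\sum_i\B_l\Theta_i$.

Since $\tilde U$ is nonzero and stable under $\P_{n+m}$, we have $L=\fH_{n+m}\tilde U$. By \cite{AK}, $\fH_{n+m}$ is spanned by products of a monomial in the $Y_t$ with an element $T_w$, $w\in S_{n+m}$. Here $Y_t$ multiplies $y_l$ by a scalar if $t\leq l$, and lies in $\B_l$ if $t>l$. The $S_{i,l-i}$ correspond to the minimal representatives of the double cosets $(S_l\times S_{n+m-l})\backslash S_{n+m}/(S_n\times S_m)$. This proves Claim 1.

\smallskip
For the next two claims, let $i<n$ be admissible with $j=l-i\geq1$, and suppose that $\Theta_{i+1}=0$. The second identities in \eqref{S1} and \eqref{S2} then give
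\begin{equation}\label{van}
y_l\,x\,S_{i+1,j}\tilde U=0\quad\text{for all $x$ in the algebra generated by }T_{i+2},\dots,T_l .
\end{equation}

\emph{Claim 2:} $\theta_i(\varphi)$ intertwines the operators $Y_{i+1}$, $T_{i+t}$, $X_{i+t}$ ($t\geq1$) on $y_iN$ with $Y_{l+1}$, $T_{l+t}$, $X_{l+t}$.

For $T_{i+t}$ this is \eqref{S1}, so only $X_{i+1}$ and $Y_{i+1}$ need to be considered. Let $Q$ stand for $X$ or $Y$. Then $Q_{i+1}$ commutes with $S_{i+1,j}$, and $Q_{t+1}=T_tQ_tT_t$. So \eqref{S2} gives
\[
y_lS_{i,j}Q_{i+1}=Q_{l+1}\,y_l\,T_l^{-1}\cdots T_{i+1}^{-1}S_{i+1,j}.
\]
Expand the right side using $T_t^{-1}=T_t-(q-q^{-1})$. The term with no factor omitted is $Q_{l+1}y_lS_{i,j}$. In any other term, let $T_t$ be the omitted factor with the largest index. The factors of smaller index commute with $T_l\cdots T_{t+1}$ and are absorbed by $y_l$. What remains kills $\tilde U$ by \eqref{van}. This proves Claim 2.

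\smallskip
\emph{Claim 3:} If $i<k$, then $\Theta_i=0$.

By Claim 2 and Theorem \ref{deriv}(ii) for $N$, it suffices to show that $\theta_i(\varphi)$ kills $y_{i+1}v$ for $v\in N$. Put $u=S_{i+1,j}\varphi(v)$. As $L$ has level $l$,
\[
0=y_{l+1}u=E_{l+1}\cdots E_{i+2}\,y_{i+1}u .
\]
Apply \eqref{rec} to the factors $E_{t+1}$ successively from the left. The term in which every $E_{t+1}$ is replaced by $qE_tT_t$ is
\[
q^jE_l\cdots E_{i+1}\,T_l\cdots T_{i+1}\,y_{i+1}u=q^j\,\theta_i(\varphi)(y_{i+1}v).
\]
The remaining terms, one for each $t$ with $i+1\leq t\leq l$, are
\begin{multline*}
(qE_lT_l)\cdots(qE_{t+1}T_{t+1})(1+pq^{2t}Y_{t+1})\,y_tu\\
=q^{l-t}\bigl(y_lT_l\cdots T_{t+1}u+pq^{2t}Y_{l+1}\,y_lT_l^{-1}\cdots T_{t+1}^{-1}u\bigr).
\end{multline*}
They vanish by \eqref{van}, which proves Claim 3.

\smallskip
If $\Theta_k$ were zero, Claim 3 would give $\Theta_i=0$ for all $i$, and Claim 1 would give $y_lL=0$. So $\Theta_k\neq0$. This means that $l-k\leq m$ and $\theta(U)\neq0$. Finally, $\theta(\varphi)$ lies in $\E^-$ by Claim 2 for $i=k$ and $U=\E$, the cases $k=n$ and $k=l$ being trivial.
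\end{proof}

\begin{theorem}\label{mult}
Let $N$ and $L$ be irreducible modules for $\H_n$ and $\H_{n+m}$, for any parameters with $q^2\neq1$. Then
\[
\dim\Hom_{\H_n}(N,L)\leq2^mm!\,,
\]
and the $\H_m^A$-module $\Hom_{\H_n}(N,L)$ carries a linear form whose kernel contains no nonzero submodule. Consequently, for every $\H_m^A$-module $M$,
\[
\dim\Hom(N\circ M,L)\leq\dim M .
\]
\end{theorem}

\begin{proof}
Composition with such a form embeds $\Hom(N\circ M,L)=\Hom_{\H_m^A}(M,\E)$ into the dual of $M$. So only the first two assertions need proof, and we may assume $\E\neq0$. We first deduce them from the corresponding assertions for $\E^-$, where $m$ is replaced by $m-j$ with $j=l-k$.

The map $\theta$ commutes with $\A_{n+j}$, which acts on $\E^-$ as $\H_{m-j}^A$ up to rescaling the $X_i$. By Lemma \ref{theta}, it therefore takes nonzero submodules of $\E$ to nonzero submodules of $\E^-$. So a form on $\E^-$ with the stated property pulls back to one on $\E$.

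For the dimension, choose a basis $\{f_s\}$ of $F[X_{n+1}^{\pm1},\dots,X_{n+j}^{\pm1}]$ over its $W_j$-invariants. As $Z_n$ acts on $N$ and $Z_{n+m}$ acts on $L$ by scalars, the coefficients of $\prod_{i>n}(t-X_i-X_i^{-1})$ act on $\E$ by scalars. Hence these $W_j$-invariants act on $\E$ as elements of $\A_{n+j}$. Also $\theta(T_{n+t}\varphi)=q\,\theta(\varphi)$ for $0<t<j$, by \eqref{S1}. It follows that
\[
\theta(\A_n\varphi)=\sum_{s,d}\A_{n+j}\,\theta(f_sT_d\varphi),
\]
where $d$ runs through the minimal representatives of $(S_j\times S_{m-j})\backslash S_m$. By Lemma \ref{theta}, the map $\varphi\mapsto(\theta(f_sT_d\varphi))_{s,d}$ is injective. Therefore
\[
\dim\E\leq2^jj!\binom mj\cdot2^{m-j}(m-j)!=2^mm!\,.
\]

Now use induction on $n+m$, for all $p$ simultaneously, the case $n+m=0$ being trivial. If $l\geq1$, the above reduction lowers the rank. If $l=0$, then $T_0$ acts on $L$ as $-p^{-1}$. Replacing $p$ by $-p^{-1}$ does not change the algebra, and the new element $y_1$ acts as $1+p^{-2}$. So the level becomes positive unless $p^2=-1$. If $l=0$ and $p^2=-1$, we first apply the reduction with $l=0$. It keeps the rank and replaces $p$ by $pq^{-1}$, whose square is not $-1$.
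\end{proof}

\begin{example}
Let $L$ and $N$ be the principal series with weights $(a_1,\dots,a_{n+m})$ and $(a_1,\dots,a_n)$ in general position. They are irreducible, and exactly $2^mm!$ weights of $L$ begin with $(a_1,\dots,a_n)$. So the first bound is attained for all $n$ and $m$.
\end{example}

\section{Kashiwara Operators for Real Modules}

An irreducible $\H_m^A$-module $M$ is \emph{real} if $M\circ M$ is irreducible. In type $A$, the product of a real module with any irreducible has an irreducible cosocle \cite{KKKO}; see also \cite{LM}. The module $M=(1)$ shows that type $B$ requires a further condition.

The elements $\phi_i=T_i-g_i$ of the localized algebra satisfy the braid relations and $\phi_if=(s_if)\phi_i$ \cite{L1}. So $\phi_w$ is defined for $w\in W_n$. It satisfies $\phi_wT_i=T_j\phi_w$ whenever $w$ takes the $i$-th simple root to the $j$-th. Moreover $\phi_w=T_w+\sum_{w'<w}T_{w'}f_{w'}$, where the denominators of the $f_{w'}$ come from the roots inverted by $w$.

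Let $M_z$ be the module $F(z)\otimes M$ with $X_i$ acting as $zX_i$. Let $w$ be the longest minimal coset representative of $S_{2m}/(S_m\times S_m)$, and $d$ that of $W_{n+m}/(W_n\times S_m)$. The rules $u\otimes u'\mapsto\phi_w(u'\otimes u)$ and $v\otimes u\mapsto\phi_d(v\otimes u)$ define homomorphisms over $F(z)$,
\begin{gather*}
R'(z):M\circ M_z\to M_z\circ M,\qquad R(z):\overline{M_z}\circ M\to M\circ\overline{M_z},\\
K_V(z):V\circ M_z\to V\circ\overline{M_z},
\end{gather*}
the last of which is natural in the $\H_n$-module $V$. Using the bases given by minimal coset representatives, we regard them as matrices of rational functions. For $V\neq0$, let $o(V)$ be the order of the pole of $K_V(z)$ at $z=1$. Its leading coefficient is a nonzero homomorphism $k_V:V\circ M\to V\circ\overline M$. By naturality, $o(V')\leq o(V)$ for every nonzero subquotient $V'$ of $V$.

\begin{theorem}\label{real}
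Let $M$ be real, and suppose that $R(z)$ has no pole at $z=1$. Then for every irreducible $\H_n$-module $N$:
\begin{enumerate}
\item[(i)] $N\circ M$ has an irreducible cosocle $\tilde f_MN$, isomorphic to the image of $k_N$;
\item[(ii)] $[N\circ M:\tilde f_MN]=1$;
\item[(iii)] $N$ is determined up to isomorphism by $\tilde f_MN$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $V=N\circ M$, and let $w$ act on the positions $n+1,\dots,n+2m$. The longest representative of $W_{n+2m}/(W_{n+m}\times S_m)$ is $wdw$, and the lengths add. Hence
\[
K_V(z)=(N\circ R(z))\,(K_N(z)\circ M)\,(N\circ R'(z)).
\]
The leading coefficient of $R'(z)$ at $z=1$ is a nonzero endomorphism of $M\circ M$, and thus a scalar. So, for some integer $o$, the matrix $(z-1)^oK_V(z)$ is regular at $z=1$ and its value is a nonzero multiple of
\[
\Phi=(N\circ R(1))\,(k_N\circ M):V\circ M\to V\circ\overline M .
\]
By naturality, $\Phi(U\circ M)\subseteq U\circ\overline M$ for every submodule $U$ of $V$.

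For $x\in V$ write $k_N(x)=\sum_cT_c\otimes x_c$ with $x_c\in N\otimes\overline M$, where $c$ runs through the minimal representatives of $W_{n+m}/(W_n\times S_m)$. We have $R(1)(u'\otimes u)=T_w\otimes(u\otimes u')$ plus terms involving other minimal representatives $w'$. The elements $cw$ are distinct minimal representatives for $W_{n+2m}/(W_{n+m}\times S_m)$. No $cw'$ with $w'\neq w$ lies in one of their cosets, since it sends one of the last $m$ positions to a number greater than $n+m$. So, for $u\in M$,
\begin{equation}\label{comp}
\text{the $T_{cw}$-component of $\Phi(x\otimes u)$ is }\iota_u(x_c)\in(N\boxtimes M)\otimes\overline M,
\end{equation}
where $\iota_u(v\otimes u')=(v\otimes u)\otimes u'$.

Suppose that $U$ is a submodule with $k_N(U)\neq0$. By \eqref{comp}, $U$ contains a nonzero vector of $N\boxtimes M$, and so $U=V$. Hence $\ker k_N$ is the unique maximal submodule of $V$, which proves (i).

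Let $L=V/\ker k_N$. Since $N\boxtimes M$ embeds in $L$, \eqref{comp} shows that $\Phi$ induces a nonzero map $L\circ M\to L\circ\overline M$. Thus $o(L)=o$, and this map is a multiple of $k_L$. On the other hand $\Phi$ vanishes on $(\ker k_N)\circ M$, so every composition factor $L'$ of $\ker k_N$ has $o(L')<o$. This proves (ii).

Finally, by \eqref{comp}, the left tensor factors of the $T_{cw}$-components of the vectors $k_L(x\otimes u)$, for $x\in L$ and $u\in M$, generate the $\H_n\otimes\H_m^A$-submodule $N\boxtimes M$ of $L$. This description involves only $L$ and $M$, which proves (iii).
\end{proof}

\begin{example}
If no eigenvalue of $M$ is the inverse of an eigenvalue of $M$, then no denominator of $R(z)$ vanishes at $z=1$. So the theorem applies to all real modules with this property.

More generally, suppose that no nonempty initial part of a weight of $M$ is, as a multiset, the inverse of an initial part of a weight of $M$. Then in the Mackey filtration of the restriction of $M\circ\overline M$ to $\H_m^A\otimes\H_m^A$, the top factor $\overline M\boxtimes M$ has a central character different from those of all other factors. The top factor of $M\circ\overline{M_z}$ therefore splits off uniquely over the local ring at $z=1$, and $R(z)$ has no pole. For $q$ not a root of unity, this covers the one-dimensional modules of weights $(q^{\pm2},1)$, whose $p$-adic counterparts are used in \cite{AM}.
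\end{example}

\section{Classical $p$-adic Groups}

In this section $G_n$ is $\mathrm{Sp}_{2n}$ or split $\mathrm{SO}_{2n+1}$ over a non-archimedean local field of characteristic zero. Representations are smooth, complex and of finite length. As usual, $\pi\rtimes\sigma$ denotes normalized parabolic induction from $\mathrm{GL}_k\times G_n$ to $G_{n+k}$.

\begin{theorem}\label{padic}
Let $\pi$ be an irreducible representation of $\mathrm{GL}_k$ whose supercuspidal support has $m$ members, counted with multiplicity. Then, for every $n$, the matrix
\[
\dim\Hom(\pi\rtimes\sigma,\Pi)\cdot[\pi\rtimes\sigma:\Pi],
\]
indexed by the irreducible representations $\sigma$ of $G_n$ and $\Pi$ of $G_{n+k}$, has all row and column sums at most $c_m$. In particular, the socle and the cosocle of $\pi\rtimes\sigma$ have length at most $c_m$, and $\dim\End(\pi\rtimes\sigma)\leq c_m$.
\end{theorem}

\begin{proof}
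We check that the three lemmas of Section 2 hold in this setting. Take as alphabet the irreducible supercuspidal representations $\rho$ of general linear groups, and replace multiplication by $q^2$ with twisting by $|\det|$. Every finite set of letters is then acyclic. We use the Jacquet functors $\mathbf r$ for the opposite parabolic subgroups, which are exact and right adjoint to induction. Let $\ch\Pi$ be the sum of the words $(\rho_t,\dots,\rho_1)$ over all supercuspidal composition factors $\rho_1\otimes\dots\otimes\rho_t\otimes\sigma_0$ of the Jacquet modules of $\Pi$ for the standard Levi subgroups. Put $D_\rho\Pi=\Hom_{\mathrm{GL}}(\rho,\mathbf r\Pi)$, so that $D_\rho$ is right adjoint to $\rho\rtimes-$.

The geometric lemma, in the form given by Tadi\'c \cite{T}, shows that $\ch(\pi\rtimes\sigma)$ is the shuffle product of $\ch\sigma$ with a sum of at most $2^mm!$ words of length $m$, depending only on $\pi$. This replaces Lemma \ref{shuffle}.

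The proofs of Lemmas \ref{kernel} and \ref{serre} use exactness of restriction, left exactness of $D_a$, and facts about irreducible modules of type $A$. By \cite{BK}, each Bernstein block of a general linear group is equivalent to the module category of a tensor product of affine Hecke algebras of type $A$, with $q^2$ a prime power. These equivalences are compatible with parabolic induction, and hence with its adjoints. So the same facts hold for general linear groups, and both lemmas carry over.

Finally, $\pi$ is a quotient of some product $\rho_1\times\dots\times\rho_m$. Therefore $\Hom(\pi\rtimes\sigma,\Pi)$ embeds into $\Hom(\sigma,D_{\rho_m}\cdots D_{\rho_1}\Pi)$. The proofs of Lemma \ref{chi}, Theorem \ref{main} and Corollary \ref{cor} now apply without change, with the contragredient in place of $\tau$.
\end{proof}

\end{document}
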